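# Derived equivalences for pure kernel algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polishchuk proved that an adjoint pair of Fourier–Mukai kernels lifts to the derived categories of modules over admissible kernel algebras, and that an equivalence lifts to an equivalence. We give a shorter proof, which needs only purity of the algebras. An iterated push-out along the Čech resolution replaces a complex of modules by one on which every integral transform can be computed term by term. As an application we obtain a direct proof of Fourier–Mukai duality for generalized 1-motives.

## Introduction

Mukai's equivalence [Mu] between the derived categories of dual abelian varieties was extended to $D$-modules by Laumon [Lau] and Rothstein [Ro], and to generalized 1-motives by Laumon. Polishchuk and Rothstein [PR, Thm. 6.5] showed that such extensions exist for a class of D-algebras on more general schemes. Polishchuk [P] then replaced D-algebras by *kernel algebras*, that is, algebras for the convolution of sheaves on $X\times X$. His main theorem [P, Thm. 2.5.1] starts from adjoint kernels $\mathcal P,\mathcal Q$ and a kernel algebra $\mathcal A$. It compares the derived categories of modules over $\mathcal A$ and over $\mathcal B=\mathcal Q\circ\mathcal A\circ\mathcal P$, assuming that both algebras are pure and *admissible*. We reprove all parts of this theorem without the second assumption (Theorem 2.3.1).

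The difficulty is that a kernel algebra need not be supported on the diagonal, so the Čech resolution of a module need not be a complex of modules. In [P] this is handled by admissibility, which postulates a special bimodule resolution of the algebra. It is used together with four notions of flatness or freeness relative to the algebra [P, §2.4]. In examples it is verified by constructing flat coverings compatible with the algebra [P, §§2.3, 3.6].

We impose conditions only on the *underlying sheaves* of a complex of modules $M$, and we use an arbitrary finite affine covering. Push out the action map $\mathcal A\circ M\to M$ along the map from $\mathcal A\circ M$ to the free module on the Čech resolution of $M$. This gives a quasi-isomorphism of modules $M\to M^+$ which, as a map of sheaves, factors through the Čech resolution. Hence the limit of $M\to M^+\to M^{++}\to\cdots$ is both a complex of modules and a limit of Čech resolutions. If $M$ is flat, we can apply $\mathcal Q$ to this limit term by term, and $\mathcal B$ acts on the result. Convolution over an algebra is then given by the ordinary bar complex.

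The definitions, the bimodules $\widetilde{\mathcal P},\widetilde{\mathcal Q}$ and the plan of computing their convolution come from [PR] and [P]. Iterating push-outs is the pattern of Quillen's small object argument [Q]. The bar complex and the lifting of a functor along a morphism of monads are classical [ML], [Str]. The new ingredient is Proposition 2.1.1(ii). One could also approach the theorem through [BFN] and Lurie's monadicity theorem [Lu, §4.7.3]. One would then still have to identify the resulting $\infty$-categories with the derived categories of the abelian categories of modules, and to compute the kernels. The only written proof I know is the one in [P], whose method is still in use [DN].

Section 1 explains when a convolution can be computed term by term, and section 2 proves the theorem. Neither uses any result of [P]. Section 3 deduces the duality for generalized 1-motives [P, Thm. 4.4.2] without the kernel representations and the sheaf theory on formal schemes used in [P]. Its twisted variants are not treated.

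*Conventions and notation.* The base $S$ and the schemes $X,Y,Z$ are noetherian, semi-separated and flat over $S$. Products are taken over $S$; they are quasi-compact and semi-separated. A *sheaf* is a quasicoherent sheaf. We write $D(X)$ for $D(\operatorname{Qcoh}X)$, which is equivalent to $D_{qc}(X)$ [St, Tag 08DB]. The symbols $f_*$ and $\otimes$ denote underived functors. Limits are filtered inductive limits, and total complexes are formed with direct sums.

## 1. Preliminaries

### 1.1. Standard facts

The convolution of $F\in D(X\times Y)$ and $G\in D(Y\times Z)$ is
$$F\circ G=Rp_{13*}(p_{12}^*F\otimes^{\mathbb L}p_{23}^*G).$$
By the projection formula and flat base change [Li, §3.9], it is associative, with units $\mathcal O_\Delta$. Sheaves on $Y$ are viewed as sheaves on $S\times Y$ or $Y\times S$. We also use the following facts.

**(F1)** For a morphism $f$ of quasi-compact semi-separated schemes, the functors $R^if_*$ commute with limits and vanish for $i\gg0$. Also $f_*F\simeq Rf_*F$ for any complex $F$ with $f_*$-acyclic terms. Both follow from the finite Čech complex.

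**(F2)** On such a scheme every sheaf is a quotient of a flat sheaf ([EP, Lemma A.1]; see also [AJL, §1]).

**(F3)** In an abelian category with exact limits, let $\mathcal F$ be a class closed under finite sums such that every object is a quotient of an object of $\mathcal F$. Then every complex receives a quasi-isomorphism from a limit of bounded above complexes with terms in $\mathcal F$ ([Sp]; [St, Tag 06XX]).

**(F4)** Let $\mathcal K'\subset\mathcal K$ be full triangulated subcategories of a homotopy category of complexes. Suppose that every object of $\mathcal K$ receives a quasi-isomorphism from an object of $\mathcal K'$, or that every object maps by a quasi-isomorphism to one. Then $\mathcal K'\to\mathcal K$ becomes an equivalence after inverting quasi-isomorphisms [KS, §10.2].

**(F5)** Let $\mathcal M'$ be a Serre subcategory of an abelian category $\mathcal M$. Suppose that every epimorphism onto an object of $\mathcal M'$ remains an epimorphism on some subobject lying in $\mathcal M'$. Then $D^b(\mathcal M')$ is equivalent to the full subcategory of $D^b(\mathcal M)$ of complexes with cohomology in $\mathcal M'$ [St, Tag 0FCL].

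### 1.2. Termwise convolution

For complexes of sheaves $F$ on $X\times Y$ and $G$ on $Y\times Z$ put
$$F*G=p_{13*}(p_{12}^*F\otimes p_{23}^*G).$$
Below, $j$ denotes the inclusion of an affine open subset $U$.

**Definition.** Following [P], a sheaf $G$ on $Y\times Z$ is *$\circ$-flat over $Y$* if $E\circ G$ is a sheaf for every sheaf $E$ on $Y$.

A complex $G$ on $Y\times Z$ is *left flat* if its terms are flat over $Y$ and $E\otimes G|_{U\times Z}$ is acyclic for every affine open $U\subset Y$ and every acyclic complex $E$ on $U$. It is *left good* if, in addition, its terms are $\circ$-flat over $Y$. Using the second factor instead, we get *right good* complexes.

The projection $q:U\times Z\to Z$ is affine, so $q_*$ is exact and conservative. Moreover,
$$j_*E\circ G=q_*(E\otimes^{\mathbb L}G|_{U\times Z}),\qquad j_*E*G=q_*(E\otimes G|_{U\times Z}).$$
This has two consequences.

* If $E$ and $G$ are sheaves, then $j_*E\circ G$ has no cohomology in positive degrees. The sheaf $G$ is flat over $Y$ exactly when all the $j_*E\circ G$ are sheaves. In particular, a sheaf that is $\circ$-flat over $Y$ is left good.
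* An object $G$ is a sheaf exactly when all the $j_*\mathcal O_U\circ G$ are sheaves. So, by associativity, if $G$ is $\circ$-flat over $Y$, then $F\circ G$ is a sheaf for every sheaf $F$ on $X\times Y$.

**Lemma 1.2.1.** *(i) Left flat complexes and left good complexes are each stable under shifts, extensions and limits.*

*(ii) If $G$ is left good, then $F*G$ represents $F\circ G$ for every complex $F$. If moreover $F$ is left flat (resp. left good), so is $F*G$.*

*(iii) If $G$ is left flat and the sheaf $K$ on $X\times Y$ is $\circ$-flat over both factors, then $K*G$ is left flat.*

*Proof.* (i) A short exact sequence of sheaves flat over $Y$ stays exact after tensoring with $E$. For a sheaf $G$ flat over $Y$, $\circ$-flatness means that $R^ip_{Z*}(E\otimes G)=0$ for all $E$ and all $i>0$. Now use long exact sequences and (F1).

(ii) Since $G$ is left flat, the tensor product in $F*G$ is the derived one. Its terms are $p_{13*}$-acyclic, because the $F^i\circ G^k$ are sheaves. So the first assertion follows from (F1).

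Next, $E\circ(F^i\circ G^k)=(E\circ F^i)\circ G^k$ is a sheaf whenever $E\circ F^i$ is. This gives the required property of the terms of $F*G$. If $F$ is left flat and $E$ is an acyclic complex on $U\subset X$, then $j_*E*F$ is acyclic. Hence so is $j_*E*(F*G)=(j_*E*F)*G$.

(iii) For a sheaf $E$ on $U\subset X$, the object $E'=j_*E\circ K$ is a sheaf, and $E\mapsto E'$ is exact. We have
$$j_*E\circ(K\circ G^i)=E'\circ G^i.$$
The left side has no cohomology in positive degrees, as $K\circ G^i$ is a sheaf. The right side has none in negative degrees, as $G^i$ is flat over $Y$. So both are sheaves. Thus $K\circ G^i=K*G^i$ is flat over $X$, and $E'\otimes G^i$ is $p_{Z*}$-acyclic. If now $E$ is an acyclic complex, so are $E'$ and $E'\otimes G$. By (F1), so is $E'*G=j_*E*(K*G)$. ∎

The lemma has a mirror image, with left and right exchanged. Consider a $*$-product in which all factors to the right of a certain one are left good, and all factors to its left are right good. We write it without brackets, using the associativity isomorphisms for the terms. These represent the associativity isomorphisms for the derived convolution of the complexes: both are composed of projection and base change maps, which are compatible with $f_*\to Rf_*$ and $\otimes^{\mathbb L}\to\otimes$.

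## 2. Kernel algebras

### 2.1. Resolutions of modules

**Definition** ([P, §2.2]). A *kernel algebra* over $X$ is an associative unital algebra $\mathcal A$ in $(D(X\times X),\circ)$. It is *pure* if it is a sheaf, $\circ$-flat over both factors, and *finite* if it is also coherent.

Let $\mathcal A,\mathcal B$ be pure kernel algebras over $X,Y$. An *$(\mathcal A,\mathcal B)$-bimodule* is a sheaf $M$ on $X\times Y$ with commuting associative unital actions $\mathcal A\circ M\to M$ and $M\circ\mathcal B\to M$. In [P] these are called $\mathcal A\,\Box\,\mathcal B^{opp}$-modules. For $Y=S$ and $\mathcal B=\mathcal O_S$ we get the category $\mathcal A\text{-mod}$. The modules that are coherent on $X$ form the subcategory $\mathcal A\text{-mod}^c$.

Convolution with a pure algebra is exact and commutes with limits. So bimodules form an abelian category, in which kernels, cokernels and limits are computed on the underlying sheaves. We denote its derived category by $D(\mathcal A,\mathcal B)$. A complex of bimodules is called left flat or left good if its underlying complex of sheaves is.

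**Proposition 2.1.1.** *Let $\mathcal A,\mathcal B$ be pure kernel algebras over $X,Y$.*

*(i) Every complex of $(\mathcal A,\mathcal B)$-bimodules receives a quasi-isomorphism from a left flat one.*

*(ii) Every left flat complex of $(\mathcal A,\mathcal B)$-bimodules maps by a quasi-isomorphism to a left good one.*

*Hence $D(\mathcal A,\mathcal B)$ is obtained from the homotopy category of left good complexes by inverting quasi-isomorphisms.*

*Proof.* (i) By (F2), every bimodule is a quotient of a free bimodule $\mathcal A*V*\mathcal B$ with $V$ flat on $X\times Y$. This bimodule is flat over $X$ by Lemma 1.2.1(ii),(iii). Bounded above complexes of sheaves flat over $X$ are left flat, and so are their limits. Apply (F3).

(ii) Let $C$ be the alternating Čech resolution of $\mathcal O_X$ for a finite affine open covering. Its terms are sums of sheaves $j_*\mathcal O_U$. The map $\mathcal O_X\to C^0$ splits locally, so $\overline C=C/\mathcal O_X$ is a bounded acyclic complex of flat sheaves. For a left flat complex of bimodules $M$ we get an exact sequence of complexes with right $\mathcal B$-action
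$$0\to M\to C\otimes M\to\overline C\otimes M\to0 .$$
All three are left flat, and the last is acyclic. The middle one is left good, since $E\circ(j_*\mathcal O_U\otimes M^i)=j_*(E|_U)\circ M^i$ is a sheaf.

Apply the exact functor $\mathcal A*-$ and push out along the action map. We obtain a diagram of complexes of bimodules with exact rows:
$$\begin{array}{ccccccccc}
0&\to&\mathcal A*M&\to&\mathcal A*(C\otimes M)&\to&\mathcal A*(\overline C\otimes M)&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&M&\to&M^+&\to&\mathcal A*(\overline C\otimes M)&\to&0.
\end{array}$$
The complex on the right is acyclic, and it is left flat by Lemma 1.2.1(iii). So $M\to M^+$ is a quasi-isomorphism and $M^+$ is left flat. The unit of $\mathcal A$ splits the left vertical arrow. Therefore, as a map of complexes of sheaves, $M\to M^+$ equals
$$M\to C\otimes M\to\mathcal A*(C\otimes M)\to M^+ .$$

Put $M_0=M$, $M_{n+1}=M_n^+$ and $M_\infty=\varinjlim M_n$. Then $M\to M_\infty$ is a quasi-isomorphism of complexes of bimodules. The sequence
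$$M_0\to C\otimes M_0\to M_1\to C\otimes M_1\to\cdots$$
shows that $M_\infty=\varinjlim(C\otimes M_n)$ as a complex of sheaves. So $M_\infty$ is left good by Lemma 1.2.1(i).

The last assertion follows by applying (F4) twice. ∎

### 2.2. Convolution over a kernel algebra

Let $\mathcal A,\mathcal B,\mathcal C$ be pure kernel algebras over $X,Y,Z$. Let $F$ be a complex of $(\mathcal A,\mathcal B)$-bimodules and $G$ a left good complex of $(\mathcal B,\mathcal C)$-bimodules. Define $\operatorname{Bar}_{\mathcal B}(F,G)$ as the total complex of
$$\cdots\to F*\mathcal B*\mathcal B*G\to F*\mathcal B*G\to F*G,$$
with the usual alternating sums of products and actions as differentials. It is a complex of $(\mathcal A,\mathcal C)$-bimodules.

**Lemma 2.2.1.** *(i) $\operatorname{Bar}_{\mathcal B}(F,G)$ preserves quasi-isomorphisms in each argument. It is left good if $F$ is.*

*(ii) The augmentations $\operatorname{Bar}_{\mathcal B}(F_0*\mathcal B,G)\to F_0*G$ and $\operatorname{Bar}_{\mathcal B}(F,\mathcal B)\to F$ are quasi-isomorphisms. Here $F_0$ is any complex of sheaves on $X\times Y$.*

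*(iii) For a left good complex $H$ of $(\mathcal C,\mathcal D)$-bimodules,*
$$\operatorname{Bar}_{\mathcal C}(\operatorname{Bar}_{\mathcal B}(F,G),H)\simeq\operatorname{Bar}_{\mathcal B}(F,\operatorname{Bar}_{\mathcal C}(G,H)).$$

*Proof.* (i) The number $n\ge0$ of factors $\mathcal B$ defines an increasing exhaustive filtration with quotients $F*\mathcal B^{*n}*G[n]$. Apply Lemma 1.2.1(i),(ii).

(ii) Inserting the unit of $\mathcal B$ next to $F_0$ (resp. at the right end) gives a contracting homotopy of the augmented complex.

(iii) Both sides are the total complex of the $F*\mathcal B^{*m}*G*\mathcal C^{*n}*H$. ∎

By Proposition 2.1.1, the bar complex therefore defines a biexact functor
$$\circ_{\mathcal B}:D(\mathcal A,\mathcal B)\times D(\mathcal B,\mathcal C)\to D(\mathcal A,\mathcal C).$$
It is associative, with unit $\mathcal B$. The inclusion of the term $F*G$ gives a natural map $F\circ G\to F\circ_{\mathcal B}G$ in $D(X\times Z)$. If $F$ is right good, then by the mirror image of the lemma $\operatorname{Bar}_{\mathcal B}(F,-)$ is defined on all complexes and preserves quasi-isomorphisms. In that case $G$ need not be resolved.

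**Remark.** For admissible $\mathcal B$ this is the convolution of [P, §2.4]. There one sets $F\,\bar\circ\,G=\operatorname{coker}(F*\mathcal B*G\to F*G)$, after resolving $G$ so that its terms are $\circ$-flat over $Y$ and $-\,\bar\circ\,G$ preserves acyclicity. Since $(F_0*\mathcal B)\,\bar\circ\,G=F_0*G$, such a $G$ is left good. Applying $-\,\bar\circ\,G$ to $\operatorname{Bar}_{\mathcal B}(F,\mathcal B)\to F$ gives a quasi-isomorphism $\operatorname{Bar}_{\mathcal B}(F,G)\to F\,\bar\circ\,G$, compatible with the maps from $F*G$. If $F$ is resolved instead, the mirror argument applies.

### 2.3. Lifting adjoint kernels to modules

In this subsection juxtaposition denotes the derived convolution $\circ$. Let $\mathcal P\in D(X\times Y)$ and $\mathcal Q\in D(Y\times X)$ be shifts of sheaves. Let
$$\alpha:\mathcal P\mathcal Q\to\mathcal O_\Delta,\qquad\beta:\mathcal O_\Delta\to\mathcal Q\mathcal P$$
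satisfy the triangle identities $(\alpha\mathcal P)(\mathcal P\beta)=\mathrm{id}$ and $(\mathcal Q\alpha)(\beta\mathcal Q)=\mathrm{id}$. In [P] such a quadruple is called *adjoint kernel data*.

Let $\mathcal A$ be a pure kernel algebra over $X$, with product $\mu$ and unit $u$. Put
$$\mathcal B=\mathcal Q\mathcal A\mathcal P,\qquad\widetilde{\mathcal P}=\mathcal A\mathcal P,\qquad\widetilde{\mathcal Q}=\mathcal Q\mathcal A,\qquad m=\mu(\mathcal A\alpha\mathcal A):\mathcal A\mathcal P\mathcal Q\mathcal A\to\mathcal A.$$
Then $\mathcal B$ is a kernel algebra with product $\mathcal Qm\mathcal P$ and unit $(\mathcal Qu\mathcal P)\beta$. It acts on $\widetilde{\mathcal P}$ from the right by $m\mathcal P$ and on $\widetilde{\mathcal Q}$ from the left by $\mathcal Qm$, commuting with the actions of $\mathcal A$. The associativity axioms follow from that of $\mu$, and the unit axioms from the triangle identities.

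If $\mathcal B$ is pure, then $\widetilde{\mathcal P}$ and $\widetilde{\mathcal Q}$ are shifts of bimodules. They define exact functors
$$\Phi_{\widetilde{\mathcal P}}=\widetilde{\mathcal P}\circ_{\mathcal B}-:D(\mathcal B\text{-mod})\to D(\mathcal A\text{-mod}),\qquad
\Phi_{\widetilde{\mathcal Q}}=\widetilde{\mathcal Q}\circ_{\mathcal A}-:D(\mathcal A\text{-mod})\to D(\mathcal B\text{-mod}).$$

**Theorem 2.3.1.** *Assume that $\mathcal A$ and $\mathcal B$ are pure.*

*(i) The map in $D(Y\times Y)$*
$$\mathcal B=\mathcal Q\mathcal A\mathcal P\to\widetilde{\mathcal Q}\mathcal A\widetilde{\mathcal P}\to\widetilde{\mathcal Q}\widetilde{\mathcal P}\to\widetilde{\mathcal Q}\circ_{\mathcal A}\widetilde{\mathcal P},\tag{2.3.1}$$
*induced by the unit and the action of $\mathcal A$, lifts to an isomorphism in $D(\mathcal B,\mathcal B)$. Consequently $\Phi_{\widetilde{\mathcal Q}}\Phi_{\widetilde{\mathcal P}}\simeq\mathrm{Id}$. If $\alpha$ and $\beta$ are isomorphisms, the two functors are quasi-inverse equivalences.*

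*(ii) Let $\mathcal A_1\to\mathcal A$ be a homomorphism of kernel algebras, with $\mathcal A_1$ and $\mathcal B_1=\mathcal Q\mathcal A_1\mathcal P$ pure. Then the functors $\Phi_{\widetilde{\mathcal Q}}$ for $(\mathcal A,\mathcal B)$ and $(\mathcal A_1,\mathcal B_1)$ commute with restriction, and the functors $\Phi_{\widetilde{\mathcal P}}$ commute with induction.*

*(iii) Suppose that $X$ and $Y$ are proper over $S$, that $\mathcal P$ and $\mathcal Q$ are shifts of coherent sheaves of finite Tor-dimension, and that $\mathcal A$ is finite. Then $\mathcal B$ is finite, and $\Phi_{\widetilde{\mathcal Q}}$ restricts to a functor $D^b(\mathcal A\text{-mod}^c)\to D^b(\mathcal B\text{-mod}^c)$. This is an equivalence if $\alpha$ and $\beta$ are isomorphisms.*

*Proof.* We first compute $\Phi_{\widetilde{\mathcal Q}}$ term by term. By purity, the source and target of
$$\lambda=\mathcal Q\mathcal A\alpha:\mathcal B\mathcal Q\to\mathcal Q\mathcal A$$
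are concentrated in the same degree as $\mathcal Q$, so $\lambda$ is a chain map. For a left good complex $M$ of $(\mathcal A,\mathcal C)$-bimodules, the composite
$$\mathcal B*\mathcal Q*M\xrightarrow{\ \lambda\ }\mathcal Q*\mathcal A*M\to\mathcal Q*M$$
makes $\mathcal Q*M$ a complex of $(\mathcal B,\mathcal C)$-bimodules, functorially in $M$. The axioms are checked on each term exactly as for $\widetilde{\mathcal Q}$, which is the case $M=\mathcal A$.

The augmentation $\operatorname{Bar}_{\mathcal A}(\widetilde{\mathcal Q},M)\to\mathcal Q*M$ comes from applying this functor to the action map $\mathcal A*M\to M$. So it is a map of bimodules, and Lemma 2.2.1(ii) gives
$$\widetilde{\mathcal Q}\circ_{\mathcal A}M\simeq\mathcal Q*M\quad\text{in }D(\mathcal B,\mathcal C).\tag{2.3.2}$$

(i) Take for $M$ a left good complex isomorphic to $\widetilde{\mathcal P}$ in $D(\mathcal A,\mathcal B)$. By Lemma 1.2.1(ii), $\mathcal Q*M$ represents $\mathcal Q\widetilde{\mathcal P}=\mathcal B$, so it has cohomology only in degree $0$. Its left action represents $(\mathcal Q\mu\mathcal P)(\lambda\widetilde{\mathcal P})$ and its right action represents $\mathcal Q(m\mathcal P)$. Both maps equal the product $\mathcal Qm\mathcal P$ of $\mathcal B$. Thus $H^0(\mathcal Q*M)$ is the bimodule $\mathcal B$, and (2.3.2) gives
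$$\widetilde{\mathcal Q}\circ_{\mathcal A}\widetilde{\mathcal P}\simeq\mathcal B\quad\text{in }D(\mathcal B,\mathcal B).$$
The map (2.3.1) is represented by $\mathcal Q*M\to\mathcal Q*\mathcal A*M\subset\operatorname{Bar}_{\mathcal A}(\widetilde{\mathcal Q},M)$, which is a section of the augmentation. So it underlies the inverse isomorphism. Associativity now gives $\Phi_{\widetilde{\mathcal Q}}\Phi_{\widetilde{\mathcal P}}\simeq\mathrm{Id}$.

If $\alpha$ and $\beta$ are invertible, apply the same construction to the data $(\mathcal Q,\mathcal P,\beta^{-1},\alpha^{-1})$ and the algebra $\mathcal B$. It produces the algebra $\mathcal P\mathcal Q\mathcal A\mathcal P\mathcal Q$ and the bimodules $\mathcal Q\mathcal A\mathcal P\mathcal Q$ and $\mathcal P\mathcal Q\mathcal A\mathcal P$. The map $\alpha$ identifies these with $\mathcal A$, $\widetilde{\mathcal Q}$ and $\widetilde{\mathcal P}$. The identifications respect products and actions: since $\mathcal P\beta^{-1}=\alpha\mathcal P$, each structure map deletes subwords $\mathcal P\mathcal Q$ by $\alpha$ and then multiplies in $\mathcal A$. Hence also $\Phi_{\widetilde{\mathcal P}}\Phi_{\widetilde{\mathcal Q}}\simeq\mathrm{Id}$.

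(ii) Restriction does not change the underlying complex, so it preserves left good complexes. The first assertion therefore follows from (2.3.2).

Put $\widetilde{\mathcal P}_1=\mathcal A_1\mathcal P$. As $\mathcal A$ is right good, $\mathcal A\circ_{\mathcal A_1}\widetilde{\mathcal P}_1$ is computed by $\operatorname{Bar}_{\mathcal A_1}(\mathcal A,\mathcal A_1*\mathcal P)$. The augmentation from this complex to $\widetilde{\mathcal P}$ is a map of $(\mathcal A,\mathcal B_1)$-bimodules. It is a quasi-isomorphism by the mirror image of Lemma 2.2.1(ii). So for $N\in D(\mathcal B_1\text{-mod})$,
$$\mathcal A\circ_{\mathcal A_1}(\widetilde{\mathcal P}_1\circ_{\mathcal B_1}N)\simeq\widetilde{\mathcal P}\circ_{\mathcal B_1}N\simeq\widetilde{\mathcal P}\circ_{\mathcal B}(\mathcal B\circ_{\mathcal B_1}N).$$

(iii) Proper push-forward preserves coherence, so $\mathcal B$ is coherent. By (2.3.2), $\Phi_{\widetilde{\mathcal Q}}$ acts on underlying complexes as $\mathcal Q\circ-$. Under our assumptions this functor preserves the property of having bounded coherent cohomology.

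An $\mathcal A$-module $M$ is the filtered union of its coherent submodules, namely the images of the maps $\mathcal A\circ F\to M$ for coherent subsheaves $F\subset M$. So (F5) identifies $D^b(\mathcal A\text{-mod}^c)$ with the subcategory of $D(\mathcal A\text{-mod})$ of complexes with bounded coherent cohomology. The same holds for $\mathcal B$, which gives the required functor. If $\alpha$ and $\beta$ are invertible, the symmetry used in (i) shows that $\Phi_{\widetilde{\mathcal P}}$ also preserves these subcategories. ∎

The next corollary lets one recognize $\mathcal B$ without computing a convolution. It reverses the observation in [PR] that $\widetilde{\mathcal Q}$ is free on both sides.

**Corollary 2.3.2.** *Suppose that $\alpha$ and $\beta$ are isomorphisms and that $\mathcal Q$ is a sheaf. Let $\mathcal A,\mathcal A'$ be pure kernel algebras over $X,Y$. Let $R$ be an $(\mathcal A',\mathcal A)$-bimodule with a map of sheaves $\mathcal Q\to R$ inducing isomorphisms $\mathcal A'\mathcal Q\to R$ and $\mathcal Q\mathcal A\to R$. Then $\mathcal A'\simeq\mathcal Q\mathcal A\mathcal P$ as kernel algebras. Hence $D(\mathcal A\text{-mod})\simeq D(\mathcal A'\text{-mod})$.*

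*Proof.* Let $\theta:\mathcal A'\mathcal Q\to\mathcal Q\mathcal A$ be the resulting isomorphism, and let $\mu'$ be the product of $\mathcal A'$. The action of $\mathcal A'$ on $R\simeq\mathcal Q\mathcal A$ commutes with that of $\mathcal A$, so it equals $(\mathcal Q\mu)(\theta\mathcal A)$. Its associativity gives
$$\theta(\mu'\mathcal Q)=(\mathcal Q\mu)(\theta\mathcal A)(\mathcal A'\theta).$$
The isomorphism $\lambda$ satisfies the same identity with the product of $\mathcal B$. Since $-\circ\mathcal Q$ is an equivalence, $\lambda^{-1}\theta=\varphi\mathcal Q$ for a unique isomorphism $\varphi:\mathcal A'\to\mathcal B$. The two identities show that $\varphi$ preserves products, and hence units. ∎

## 3. Fourier–Mukai duality for generalized 1-motives

### 3.1. The kernel algebra of a 1-motive

A *generalized 1-motive* is a homomorphism of commutative groups $K=[G\to E]$, where $E$ is an extension
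$$0\to L\to E\xrightarrow{\pi}A\to0$$
of an abelian scheme $A$. As in [P, §4.4], there are two cases.

* The *finite case*: $G$ and $L$ are finite and flat over $S$.
* The *formal case*: $S$ is the spectrum of a field of characteristic zero, $L$ is an affine algebraic group, and $G$ is a formal group whose Cartier dual $G^*$ is an affine algebraic group.

In both cases $G$ is a filtered union of closed subschemes $G_n$, finite and flat over $S$. Let $\omega_n$ be the $\mathcal O_S$-dual of $\mathcal O_{G_n}$, viewed as a sheaf on $G_n$. Cartier duality identifies the algebra of distributions $\varinjlim\omega_n$ with $\mathcal O_{G^*}$.

Let $a,p:G_n\times E\to E$ be the action and the projection. An object of $\operatorname{Qcoh}K$ is a $G$-equivariant sheaf on $E$. This means a sheaf $F$ with compatible maps $p^*F\to a^*F$ for all $n$, satisfying the unit and cocycle conditions.

Define a sheaf on $E\times E$ by
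$$\mathcal D=\varinjlim\,(a,p)_*(\omega_n\boxtimes\mathcal O_E),\qquad\text{so that}\qquad\mathcal D\circ F=\varinjlim a_*(\omega_n\otimes p^*F).$$
Convolution of distributions makes $\mathcal D$ a kernel algebra. It is $\circ$-flat over the second factor, since $\omega_n$ is flat over $S$ and $a$ is finite. The involution $(g,e)\mapsto(-g,g+e)$ exchanges $a$ and $p$ and identifies $\mathcal D$ with its opposite. So $\mathcal D$ is pure.

Over $G_n$ the map $a$ is isomorphic to the projection, so $N\mapsto a_*(\omega_n\otimes N)$ is left adjoint to $a^*$. Thus a map $\mathcal D\circ F\to F$ amounts to compatible maps $p^*F\to a^*F$, and the module axioms become the unit and cocycle conditions. Therefore $\mathcal D\text{-mod}=\operatorname{Qcoh}K$. The same description applies to sheaves on $E\times Z$.

Put $\mathcal A(K)=(\pi\times\pi)_*\mathcal D$. It is a kernel algebra over $A$, by the construction of section 2.3 applied to the kernels of the adjoint pair $(\pi^*,\pi_*)$. We have
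$$\mathcal A(K)\circ F=\pi_*(\mathcal D\circ\pi^*F),$$
and similarly on the other side. As $\pi$ is affine and flat, $\mathcal A(K)$ is pure.

The functor $\pi_*:\mathcal D\text{-mod}\to\operatorname{Qcoh}A$ is exact and conservative, with left adjoint $\mathcal D\circ\pi^*(-)$. By Beck's theorem [ML, VI.7], a conservative right adjoint that preserves coequalizers is monadic. Hence
$$\operatorname{Qcoh}K\simeq\mathcal A(K)\text{-mod}.$$
In the finite case $\mathcal A(K)$ is finite, and this equivalence restricts to $\operatorname{Coh}K\simeq\mathcal A(K)\text{-mod}^c$.

### 3.2. The Fourier–Mukai transform

We recall the dual 1-motive $K'=[G'\to E']$ ([De, 10.2], [Lau, §5], [P, §4.3]). Here $G'=L^*$, and $E'$ parametrizes extensions of $A$ by $\mathbb G_m$ together with a splitting over $G$. Forgetting the splitting gives a $G^*$-torsor $\pi':E'\to\hat A$. Symmetrically, $E$ parametrizes extensions of $\hat A$ by $\mathbb G_m$ split over $G'$.

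Let $\mathcal Q$ be the Poincaré bundle on $\hat A\times A$, and let $\mathcal L$ be its pull-back to $E'\times E$. The universal splittings trivialize the biextension $\mathcal L$ over $G'\times E$ and $E'\times G$, and they agree over $G'\times G$. This makes $\mathcal L$ a $G'\times G$-equivariant line bundle. The group $L$ acts on splittings through characters of $G'$, so we have:

$(\dagger)$ Translation of a point of $E$ by $l\in L$, which does not change the fibre of $\mathcal L$, multiplies the action of $g'\in G'$ by $\langle g',l\rangle^{\pm1}$.

The sign depends on conventions and plays no role. The same statement holds with $K$ and $K'$ exchanged.

We may assume $S$ connected. By Mukai's theorem ([Mu]; [Lau, (1.2.4), (1.2.5)]), $\mathcal Q$ has a convolution inverse $\mathcal P$, which is a shifted line bundle. As for any equivalence, the isomorphisms $\alpha,\beta$ can be chosen to satisfy the triangle identities.

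**Theorem 3.2.1.** *There is an isomorphism of kernel algebras $\mathcal A(K')\simeq\mathcal Q\circ\mathcal A(K)\circ\mathcal P$. Hence $D(\operatorname{Qcoh}K)\simeq D(\operatorname{Qcoh}K')$. In the finite case this restricts to $D^b(\operatorname{Coh}K)\simeq D^b(\operatorname{Coh}K')$.*

*Proof.* Let $\mathcal D'$ and $\omega'_n$ be the analogues of $\mathcal D$ and $\omega_n$ for $K'$. By equivariance, $\mathcal L$ is a $(\mathcal D',\mathcal D)$-bimodule. So $R=(\pi'\times\pi)_*\mathcal L$ is an $(\mathcal A(K'),\mathcal A(K))$-bimodule, and it receives the adjunction map from $\mathcal Q$. By Corollary 2.3.2, Theorem 2.3.1(iii) and the symmetry between $K$ and $K'$, it suffices to show that $\mathcal A(K')\circ\mathcal Q\to R$ is an isomorphism.

Put $N=(\pi'\times\mathrm{id})^*\mathcal Q$. The map in question is the push-forward from $E'\times A$ of the $G'$-equivariant map
$$\mathcal D'\circ N\to(\mathrm{id}\times\pi)_*\mathcal L=N\otimes\pi_*\mathcal O_E$$
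that extends $n\mapsto n\otimes1$. We may test it after the faithfully flat base change $E\to A$, which turns $N$ into $\mathcal L$ and trivializes the torsor $\pi$.

The target becomes $\mathcal L\otimes_{\mathcal O_S}\mathcal O_L$. By $(\dagger)$, a point $g'$ acts on it through its action on $\mathcal L$ and multiplication by the function $\langle g',\cdot\rangle^{\pm1}$. By the equivariance of $\mathcal L$ and the projection formula, the source becomes $\mathcal L\otimes_{\mathcal O_S}\varinjlim\omega'_n$. The map is then the identity of $\mathcal L$ tensored with
$$\varinjlim\omega'_n\to\mathcal O_L,\qquad\delta\mapsto\bigl(l\mapsto\delta(\langle\cdot,l\rangle^{\pm1})\bigr).$$
This is an isomorphism by Cartier duality. ∎
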